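\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\e{\varepsilon}
\def\bU{\mathbf U}
\def\br{\mathbf r}
\def\TG{\mathbf{TG}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{int}

\title{A characterization of epimorphisms\\ of Hausdorff topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach to every topological group $G$ a canonical coarser group topology. Let $H$ be a closed subgroup with $G/H$ locally compact. We prove that the inclusion $H\to G$ is an epimorphism of Hausdorff topological groups if and only if $H$ is dense in that topology, and if and only if every $H$-fixed vector in a continuous representation of $G$ on a topological vector space is $G$-fixed. This gives the mixing criterion sought by Pestov and Uspenskij. Locally convex spaces do not suffice even when $G/H$ is a circle, which answers a question of Megrelishvili. For arbitrary coset spaces we give a criterion in terms of words and show that the simpler criteria fail. In that generality there is no Borel criterion: the epimorphisms from the free group of countable rank to a certain Polish group form a complete coanalytic set.
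\end{abstract}

\section{Introduction}

Let $H$ be a subgroup of a Hausdorff topological group $G$. Its \emph{dominion} $\Dom(H)$, in the sense of Isbell \cite{Is}, consists of all $g\in G$ such that $f_1(g)=f_2(g)$ whenever two continuous homomorphisms $f_1,f_2$ from $G$ to a Hausdorff topological group agree on $H$. This is a closed subgroup containing $H$. A morphism with image $H$ is an \emph{epimorphism} in the category $\TG$ of Hausdorff topological groups exactly when $\Dom(H)=G$.

Hofmann's epimorphism problem asked whether this forces $H$ to be dense. It does if $G$ is locally compact or has small invariant neighborhoods (Nummela \cite{Nu}), if $G$ is non-archimedean (Megrelishvili and Shlossberg \cite{MS}), or if $G$ is a Banach--Lie group (Pestov and Uspenskij \cite{PU}). In general it does not: Uspenskij \cite{U2} proved that a point stabilizer in the homeomorphism group of a closed connected manifold is embedded epimorphically.

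This leaves the problem of saying which inclusions are epimorphisms. Pestov \cite{Pe} translated it into the question of when Megrelishvili's free topological $G$-group \cite{Me} of $G/H$ collapses, a condition that still refers to all groups on which $G$ acts. Lipschitz actions do not give epimorphisms \cite{Me,PU}. Pestov and Uspenskij concluded that the action on $G/H$ has to be ``sufficiently mixing'', and they close \cite{PU} with the problem of making this precise.

We solve this problem by means of the following construction. Let $T$ be the set of nonempty finite words in the letters $0,1$. For $t\in T$, let $|t|$ be its length and let $t^-$ be $t$ without its last letter. A \emph{scale} is a sequence $\bU=(U_n)_{n\ge1}$ of symmetric neighborhoods of $1$ in $G$. A \emph{$\bU$-cascade} is a family of elements $u_t\in U_{|t|}$, $t\in T$. With a cascade we always associate the elements
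\[
g_\varnothing=1,\qquad g_t=g_{t^-}u_t,\qquad c_t=g_tg_{t^-}^{-1}=g_tu_tg_t^{-1}.
\]
Let $W(\bU)$ be the set of all products
\[
c_{t_1}^{\pm1}c_{t_2}^{\pm1}\cdots c_{t_m}^{\pm1}\qquad(m\ge0),
\]
where the factors come from one $\bU$-cascade and $t_1,\dots,t_m$ are distinct words \emph{taken in any order}. The sets $W(\bU)$ form a base at $1$ of a coarser, possibly non-Hausdorff, group topology on $G$ (Lemma~\ref{l:top}). We call it the \emph{cascade topology} and write $H^*$ for the closure of $H$ in it.

A \emph{$G$-module} will be a real Hausdorff topological vector space, not necessarily locally convex, with a jointly continuous linear action of $G$. A \emph{length} on $X=G/H$ is a monotone subadditive function $\ell$ from finite subsets of $X\times X$ to $[0,\infty)$ such that $\ell(\varnothing)=0$, and $\ell\{(x,ux)\}\to0$ uniformly in $x$ as $u\to1$. It is \emph{nondegenerate} if for some $x,y\in X$
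\[
\inf\bigl\{\ell\{(x_0,x_1),\dots,(x_{m-1},x_m)\}: m\ge1,\ x_0=x,\ x_m=y\bigr\}>0.
\]
The action is \emph{absolutely continuous} with respect to $\ell$ if $\ell(uA)\to0$ as $u\to1$ and $\ell(A)\to0$. The model is a Lipschitz action on a compact metric space, with $\ell(A)=\sum_{(x,y)\in A}d(x,y)$.

\begin{theorem}[Main Theorem]\label{t:main}
Let $H$ be a closed subgroup of a Hausdorff topological group $G$ such that $X=G/H$ is locally compact. Then $\Dom(H)=H^*$, and this subgroup is the stabilizer of a vector in a $G$-module. The following are equivalent:
\begin{enumerate}
\item[(1)] the inclusion $H\to G$ is an epimorphism in $\TG$;
\item[(2)] $H$ is dense in the cascade topology, that is, $W(\bU)x=X$ for all scales $\bU$ and all $x\in X$;
\item[(3)] every $H$-fixed vector in a $G$-module is $G$-fixed;
\item[(4)] the action on $X$ is not absolutely continuous with respect to any nondegenerate length.
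\end{enumerate}
\end{theorem}

For such subgroups, then, Hofmann's question has a positive answer after a change of topology that does not depend on $H$. Condition (2) is the desired mixing property. Condition (3) is the exact analogue of the Bien--Borel description of epimorphic subgroups of algebraic groups \cite{BB}.

Section~\ref{s:crit} contains a more elementary and less transparent criterion, valid for all pairs $(G,H)$. The Main Theorem is proved in Sections~\ref{s:idea} and~\ref{s:details}. In Section~\ref{s:lie} we recover the density theorems quoted above and extend them to $C^0$-regular Lie groups. The remaining results show that the Main Theorem is sharp. One cannot restrict (3) to locally convex modules (Theorem~\ref{t:ac}), and one cannot drop local compactness (Theorem~\ref{t:diag}). For general subgroups of Polish groups, being epimorphic is not even a Borel property (Theorem~\ref{t:pi11}).

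\section{Criterion for an element to lie in the dominion}\label{s:crit}

Neighborhoods of $1$ in $G$ are taken to be symmetric. A \emph{$G$-group} is a Hausdorff topological group $F$ with a jointly continuous action $(g,a)\mapsto g(a)$ of $G$ by automorphisms. For $V\subset G$ and $O\subset F$ we write $V(O)=\{v(a):v\in V,\ a\in O\}$.

To construct $G$-groups we use the following observation. An action by continuous automorphisms on a possibly non-Hausdorff topological group is jointly continuous as soon as it is continuous at $(1,1)$ and all orbit maps are continuous at $1$. Indeed, $gu(ab)=g(u(a)u(b))$. The quotient by the closure of the identity is then a $G$-group.

The first lemma is essentially contained in \cite{Pe} and \cite[Section~2]{PU}.

\begin{lemma}\label{l:fix}
An element $g\in G$ lies in $\Dom(H)$ if and only if it fixes every $H$-fixed element of every $G$-group.
\end{lemma}

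\begin{proof}
The stabilizer of $a\in F$ is the equalizer of the inclusion $G\to F\rtimes G$ and its conjugate by $a$. Conversely, given $f_1,f_2\colon G\to K$, let $g$ act on $(K\times K)\rtimes\Z/2$ as conjugation by $(f_1(g),f_2(g))$. The stabilizer of the involution exchanging the factors is the equalizer of $f_1$ and $f_2$.
\end{proof}

Put $\bU'=(U_{n+1})_{n\ge1}$. Two $\bU'$-cascades $(u^0_t),(u^1_t)$ and two elements $u_0,u_1\in U_1$ can be \emph{grafted} into one $\bU$-cascade by putting $u_{it}=u^i_t$ for $i=0,1$ and $t\in T$. Then
\begin{equation}\label{e:graft}
g_{it}=u_ig^i_t,\qquad c_{it}=u_ic^i_tu_i^{-1}.
\end{equation}

\begin{lemma}\label{l:top}
The sets $W(\bU)$ form a base at $1$ of a group topology on $G$ coarser than the given one. In particular, $H^*=\bigcap_{\bU}W(\bU)H$.
\end{lemma}

\begin{proof}
These sets are symmetric and depend monotonically on $\bU$, so they form a filter base. Clearly $U_1\subset W(\bU)$ and $gW(\bU)g^{-1}=W(g\bU g^{-1})$. Grafting with $u_0=u_1=1$ gives $W(\bU')W(\bU')\subset W(\bU)$.
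\end{proof}

Products written as $\prod_t$ are taken in the lexicographic order: a word precedes its proper extensions, and the words beginning with $t0$ precede those beginning with $t1$. All but finitely many factors will equal $1$.

\begin{lemma}\label{l:lex}
Let $F$ be a $G$-group and $O$ a neighborhood of $1$ in $F$. There are a scale $(V_n)$ and neighborhoods $Q_n$ of $1$ in $F$ such that $\prod_tg_t(e_t)\in O$ for every $(V_n)$-cascade and all $e_t\in Q_{|t|}$ almost all of which equal $1$.
\end{lemma}

\begin{proof}
Put $O_0=O$. Choose inductively neighborhoods $O_n\subset F$ and $V_n\subset G$ with $V_n(O_n)^3\subset O_{n-1}$, and let $Q_n=O_{n+1}$. Put $e_\varnothing=1$. For $t\in T\cup\{\varnothing\}$, let $P_t$ be the image under $g_t^{-1}$ of the product of the $g_s(e_s)$ over all $s$ beginning with $t$. Then
\[
P_t=e_t\cdot u_{t0}(P_{t0})\cdot u_{t1}(P_{t1}),
\]
and $P_t=1$ for long $t$. Downward induction on $|t|$ gives $P_t\in O_{|t|}$. In particular $P_\varnothing\in O$.
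\end{proof}

Let $H$ be any subgroup of $G$, and let $p$ be the base point of $G/H$. The group $G$ acts by automorphisms on the abstract free group $\Phi$ on the set $G/H$. A \emph{gauge} is a family of neighborhoods $U(n,z)$ of $1$ in $G$, indexed by $n\ge1$ and $z\in\Phi$. An element of $\Phi$ is \emph{admissible} for this gauge if it has the form
\[
\prod_t g_{t^-}(z_t)^{-1}g_t(z_t),
\]
where $z_t\in\Phi$, almost all $z_t$ equal $1$, and $u_t\in U(|t|,z_t)$ for all $t$.

\begin{theorem}\label{t:words}
An element $g\in G$ lies in $\Dom(H)$ if and only if $p^{-1}g(p)\in\Phi$ is admissible for every gauge.
\end{theorem}

\begin{proof}
Suppose $p^{-1}g(p)$ is admissible for every gauge. Let $a$ be an $H$-fixed element of a $G$-group $F$, and let $j\colon\Phi\to F$ be the equivariant homomorphism with $j(p)=a$. Given $O$, take $V_n,Q_n$ from Lemma~\ref{l:lex}. Choose $U(n,z)\subset V_n$ such that $j\bigl(u^{-1}(z)^{-1}z\bigr)\in Q_n$ for $u\in U(n,z)$. By that lemma, $j$ sends all admissible elements into $O$. Hence $a^{-1}g(a)\in O$ for every $O$. Thus $g(a)=a$, and Lemma~\ref{l:fix} applies.

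Conversely, let $g\in\Dom(H)$ and fix a gauge. For $n\ge0$, let $B_n$ be the set of elements admissible for the gauge $(k,z)\mapsto U(n+k,z)$, and put $C_n=B_n\cap B_n^{-1}$. Write $\delta(z,u)=z^{-1}u(z)$. Grafting shows that
\[
B_{n+1}B_{n+1}\subset B_n,\qquad u(B_{n+1})\subset B_n\quad\text{for }u\in U(n+1,1),
\]
and the same inclusions follow for the sets $C_n$. Also $\delta(z,u)\in B_n$ for $u\in U(n+1,z)$. Since $\delta(z,u)^{-1}=u(\delta(z,u^{-1}))$, for fixed $z$ and $n$ we have $\delta(z,u)\in C_n$ whenever $u$ is close to $1$.

Consider the automorphisms $\alpha(y)=w\,k(y)\,w^{-1}$ of $\Phi$, where $w\in\Phi$ and $k\in G$. They form a group. Hence the sets $\alpha(C_n)$ form a subbase at $1$ of a group topology on $\Phi$ in which each element of $G$ acts continuously. With $u'=k^{-1}uk$ and $d=\delta(k^{-1}(w),u')$ we have
\[
\alpha^{-1}(\delta(z,u))=\delta(k^{-1}(zw),u')\,d^{-1},\qquad
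\alpha^{-1}u\alpha(y)=d\,u'(y)\,d^{-1}.
\]
For $u$ close to $1$ the first element lies in $C_n$, and so does the second for all $y\in C_{n+3}$. So the orbit maps are continuous at $1$ and the action is continuous at $(1,1)$. The Hausdorff quotient of $\Phi$ is therefore a $G$-group. The image of $p$ in it is fixed by $H$, hence by $g$. This gives $p^{-1}g(p)\in C_0\subset B_0$.
\end{proof}

\noindent\textbf{Remark.} Products of small elements taken in an arbitrary order are a familiar way to describe group topologies, notably those of free topological groups; see \cite{RD,AT}. In a cascade the factors are conjugated by elements that are shared along the branches of a tree. This sharing is what encodes joint continuity of an action.

\section{Idea of the proof of the Main Theorem}\label{s:idea}

A relation $y\in W(\bU)x$ means that $x$ and $y$ are joined by a chain whose links have the form $(z,c_t^{\pm1}z)$, with each $t$ used at most once.

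For the inclusion $\Dom(H)\subset H^*$ we use finitely supported measures on $X$, as in \cite{Me,PU}. In place of the Kantorovich--Rubinstein norm, we declare a sum of differences $c_tx_t-x_t$ to be small if it has at most one term for each $t$. This restriction is not preserved by convex combinations. If $y-x$ is such a sum, its links must contain a chain from $x$ to $y$, as in Graev's argument for free groups \cite{Gr}. No compactness is needed here.

For the opposite inclusion, let $j$ be an equivariant map from $X$ to a $G$-group. A chain $x_0,\dots,x_m$ gives a factorization of $j(x_0)^{-1}j(x_m)$ into the elements $j(x_{i-1})^{-1}j(x_i)$. This telescoping is the device of Uspenskij \cite{U2} and Megrelishvili \cite{Me}. Lemma~\ref{l:lex} would make the product small if the factors came in lexicographic order, but the order along the chain is unrelated to the tree. Sorting the factors introduces conjugations, and the number $m$ of factors is unbounded.

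The key point is that one can sort so that a factor of depth $n$ is conjugated only by a word in the factors of depth at most $n$, and the length of this word is bounded in terms of $n$ alone. While the chain stays in a compact set, these conjugating elements stay in a compact set that is known before $U_n$ is chosen.

\section{Details of the proof}\label{s:details}

\begin{proposition}\label{p:module}
For every subgroup $H$ of $G$, the group $H^*$ is the stabilizer of a vector in a $G$-module. Consequently $\Dom(H)\subset H^*$.
\end{proposition}

\begin{proof}
Let $V$ be the real vector space with basis $X=G/H$, and let $p\in X$ be the base point. For a scale $\bU$ and a sequence $\br=(r_n)$ of positive numbers, let $B(\bU,\br)$ consist of all finite sums
\begin{equation}\label{e:B}
\sum_t a_t(c_tx_t-x_t)+\sum_tb_ty_t,
\qquad x_t,y_t\in X,\quad |a_t|\le1,\quad |b_t|\le r_{|t|},
\end{equation}
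where the $c_t$ come from one $\bU$-cascade. These sets are balanced and form a filter base. They are absorbing because of the second sum. With $\br'=(r_{n+1})$, formula \eqref{e:graft} gives
\begin{equation}\label{e:BB}
u_0B(\bU',\br')+u_1B(\bU',\br')\subset B(\bU,\br)\qquad(u_0,u_1\in U_1).
\end{equation}
So they form a base at $0$ of a vector topology for which the action is continuous at $(1,0)$. Each $g\in G$ acts continuously, since $gB(\bU,\br)=B(g\bU g^{-1},\br)$. The orbit maps are continuous at $1$, since $ux-x\in B(\bU,\br)$ for $u\in U_1$ and $x\in X$. Hence $V/\bigcap B(\bU,\br)$ is a $G$-module. We show that the image of $p$ in it has stabilizer $H^*$.

If $g\in W(\bU)H$, telescoping gives $gp-p\in B(\bU,\br)$ for every $\br$. So $H^*$ fixes the image of $p$.

Conversely, take $r_n=5^{-n}$ and suppose that $gp-p$ has the form \eqref{e:B}. Consider the graph on $X$ with the edges $\{x_t,c_tx_t\}$ for which $a_t\ne0$. Let $Y$ be the component of $p$, and let $\lambda$ be the linear functional that adds up the coefficients of the points of $Y$. It annihilates the first sum in \eqref{e:B}. Therefore
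\[
|\lambda(gp)-1|\le\sum_{n\ge1}2^n5^{-n}<1,
\]
and so $gp\in Y$. A simple path from $p$ to $gp$ uses each $t$ at most once, whence $g\in W(\bU)H$. If $g$ fixes the image of $p$, this holds for every $\bU$, and $g\in H^*$. The last assertion follows from Lemma~\ref{l:fix}.
\end{proof}

\begin{lemma}\label{l:sort}
Let $s_1,\dots,s_m$ be elements of a group, and let $\sigma,\pi$ be two linear orders on $\{1,\dots,m\}$. There are elements $w_i$ such that the product of the $s_i$ in the order $\sigma$ equals the product of the $w_is_iw_i^{-1}$ in the order $\pi$, and $w_i$ is a word of length at most $3^{i-1}-1$ in $s_1^{\pm1},\dots,s_{i-1}^{\pm1}$.
\end{lemma}

\begin{proof}
For $m=1$ take $w_1=1$. Suppose $w_1,\dots,w_{m-1}$ have been found for the restrictions of the two orders to $\{1,\dots,m-1\}$. Write the resulting identity as $AB=A'B'$, cutting each side at the place where the index $m$ belongs. Then
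\[
As_mB=As_mA^{-1}A'B'=A'(w_ms_mw_m^{-1})B',\qquad w_m=A'^{-1}A.
\]
The length of $w_m$ is at most $(m-1)+\sum_{i<m}(2\cdot3^{i-1}-1)=3^{m-1}-1$.
\end{proof}

\begin{proposition}\label{p:closed}
Let $D$ be the stabilizer of an element $a$ of a $G$-group $F$. If $G/D$ is locally compact, then $D$ is closed in the cascade topology.
\end{proposition}

\begin{proof}
Let $p$ be the base point of the Hausdorff space $G/D$, and let $K$ be a compact neighborhood of $p$. It suffices to find a scale with $W(\bU)p\subset K$, because such sets $K$ intersect in $\{p\}$.

\emph{Choice of the scale.} The map $j\colon G/D\to F$, $j(gp)=g(a)$, is continuous, injective and equivariant. Choose a compact neighborhood $L$ of $K$ and a neighborhood $U_0$ of $1$ with $U_0^3K\subset L$. The compact set $a^{-1}j(L\setminus\Int K)$ does not contain $1$. Let $O$ be its complement in $F$, and take $V_n,Q_n$ from Lemma~\ref{l:lex}.

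The set $C=j(L)^{-1}j(L)$ is compact and symmetric and contains $1$. Put $N_n=3^{2^{n+1}}$, and let $C^{N_n}$ be the compact set of products of $N_n$ elements of $C$. By compactness we can choose successively $U_n\subset V_n$ such that $U_n^2\subset U_{n-1}$ and
\begin{equation}\label{e:small}
w\,j(z)^{-1}j(uz)\,w^{-1}\in Q_n
\qquad\text{for all }w\in C^{N_n},\ z\in L,\ u\in U_n.
\end{equation}
In every $\bU$-cascade we then have $g_t\in U_1\cdots U_{|t|}\subset U_0$ and $c_t^{\pm1}\in U_0^2$.

\emph{A chain leaving $K$.} Suppose that $W(\bU)p\not\subset K$. Then there are a $\bU$-cascade, distinct words $t_1,\dots,t_m$, and points $x_0=p$, $x_i=c_{t_i}^{\pm1}x_{i-1}$, with $x_m\notin K$. Stop the chain at its first exit from $K$. Then all $x_i$ lie in $U_0^2K$. Hence
\begin{equation}\label{e:inL}
x_m\in L\setminus K,\qquad g_t^{-1}x_i\in L\quad\text{for all $i$ and $t$}.
\end{equation}
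Put $s_{t_i}=j(x_{i-1})^{-1}j(x_i)$. Their product in the order of the chain is $a^{-1}j(x_m)$, which is not in $O$.

\emph{Sorting.} Number the words $t_i$ anew, in order of nondecreasing length. A word of length $n$ receives a number less than $2^{n+1}$. Apply Lemma~\ref{l:sort} with this numbering, taking for $\sigma$ the order of the chain and for $\pi$ the lexicographic order. We get
\[
a^{-1}j(x_m)=\prod_tw_ts_tw_t^{-1}=\prod_tg_t(e_t),\qquad e_t=g_t^{-1}(w_ts_tw_t^{-1}),
\]
where $w_t$ is a product of at most $N_{|t|}$ of the elements $s_{t_i}^{\pm1}$. For words not occurring in the chain we put $s_t=w_t=1$.

By \eqref{e:inL}, $g_t^{-1}(w_t)\in C^{N_{|t|}}$. If $t=t_i$ and $z=g_t^{-1}x_{i-1}$, then $z\in L$ and
\[
g_t^{-1}(s_t)=j(z)^{-1}j(u_t^{\pm1}z),
\]
because $g_t^{-1}c_tg_t=u_t$. Thus $e_t\in Q_{|t|}$ by \eqref{e:small}. Lemma~\ref{l:lex} now gives $a^{-1}j(x_m)\in O$, a contradiction.
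\end{proof}

Since $gW(\bU)g^{-1}=W(g\bU g^{-1})$, the equality $H^*=G$ holds if and only if $W(\bU)x=G/H$ for all $\bU$ and all $x\in G/H$.

\begin{proposition}\label{p:length}
We have $H^*\ne G$ if and only if the action on $G/H$ is absolutely continuous with respect to some nondegenerate length.
\end{proposition}

\begin{proof}
Let $g\notin H^*$. In the notation of Proposition~\ref{p:module}, choose $B_0=B(\bU,\br)$ not containing $gp-p$, and obtain $B_n$ by shifting $\bU$ and $\br$ by $n$ places. By \eqref{e:BB}, the sets $B_n$ form a base at $0$ of a pseudometrizable vector topology on $V$. Let $\|\cdot\|$ be a bounded $F$-seminorm defining it, and put
\[
\ell(A)=\sup\Bigl\{\Bigl\|\sum_{(x,y)\in A}a_{xy}(y-x)\Bigr\|:|a_{xy}|\le1\Bigr\}.
\]
This function is monotone and subadditive. It is a length, since $a(ux-x)\in B_n$ for $|a|\le1$ and $u\in U_{n+1}$. The action is absolutely continuous, since $U_{n+1}B_{n+1}\subset B_n$. Every chain from $p$ to $gp$ contains a simple one, so its length is at least $\|gp-p\|>0$.

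Conversely, let the action be absolutely continuous with respect to $\ell$, and let all chains from $x$ to $y$ have length at least $\delta_0>0$. Choose inductively $\delta_n>0$ and $U_n$ such that, for $u\in U_n$,
\[
\ell(A)<\delta_n\ \Longrightarrow\ \ell(uA)<\delta_{n-1}/3,
\qquad \ell\{(z,uz)\}<\delta_n/3\quad\text{for all }z.
\]
Suppose $y\in W(\bU)x$. Then some chain from $x$ to $y$ has links $g_t(z_t,u_t^{\pm1}z_t)$ with distinct indices $t$. Let $A_t$ be the image under $g_t^{-1}$ of the set of links whose index begins with $t$. It consists of $u_{t0}A_{t0}\cup u_{t1}A_{t1}$ and possibly the pair $(z_t,u_t^{\pm1}z_t)$. Downward induction gives $\ell(A_t)<\delta_{|t|}$, which is a contradiction for $t=\varnothing$. Hence $H^*\ne G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $D$ be the stabilizer of an $H$-fixed element of a $G$-group. The space $G/D$ is an open continuous image of $G/H$, so it is locally compact. Proposition~\ref{p:closed} gives $H^*\subset D$. By Lemma~\ref{l:fix}, $H^*\subset\Dom(H)$. Together with Proposition~\ref{p:module}, this proves the first assertion and the equivalence of (1) and (2). Lemma~\ref{l:fix} gives (1)$\Rightarrow$(3), Proposition~\ref{p:module} gives (3)$\Rightarrow$(2), and Proposition~\ref{p:length} gives (2)$\Leftrightarrow$(4).
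\end{proof}

\section{The case of Lie groups and related groups}\label{s:lie}

If the cascade topology of $G$ is the original one, Proposition~\ref{p:module} shows that every closed subgroup of $G$ is its own dominion. Then every epimorphism into $G$ has dense range.

\begin{proposition}\label{p:equal}
Suppose that for every neighborhood $O$ of $1$ in $G$ there are a function $\nu\colon G\to[0,\infty]$ and a neighborhood $U$ of $1$ such that
\begin{enumerate}
\item[(a)] $x_1\cdots x_m\in O$ whenever $\sum\nu(x_i)\le1$;
\item[(b)] $\nu(gvg^{-1})\to0$ as $v\to1$, uniformly in $g\in U$.
\end{enumerate}
Then the cascade topology of $G$ is the original topology.
\end{proposition}

\begin{proof}
Choose a scale with $U_1\cdots U_n\subset U$ and $\nu(gvg^{-1})\le5^{-n}$ for $g\in U$, $v\in U_n$. Then $\nu(c_t^{\pm1})\le5^{-|t|}$ in every $\bU$-cascade. By (a), $W(\bU)\subset O$.
\end{proof}

A Lie group modelled on a locally convex space is \emph{locally $\mu$-convex} if, in a chart centered at $1$, for every continuous seminorm $q_0$ there is a continuous seminorm $q$ with the following property: whenever $\sum q(x_i)\le1$, the product $x_1\cdots x_m$ lies in the chart and $q_0(x_1\cdots x_m)\le\sum q(x_i)$. Hanusch \cite[Theorem~1]{Ha} proved that this condition, introduced by Gl\"ockner, is equivalent to $C^0$-continuity of the evolution map. So it holds in all $C^0$-regular Lie groups. These include Banach--Lie groups and the groups $\Diff M$ of compact manifolds \cite{Gl}.

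\begin{corollary}
Let $G$ be locally compact, or a group with small invariant neighborhoods, or non-archimedean, or a locally $\mu$-convex Lie group. Then every closed subgroup of $G$ is the stabilizer of a vector in a $G$-module, and every epimorphism into $G$ in $\TG$ has dense range.
\end{corollary}

\begin{proof}
We check (a) and (b). In the first two cases, take a continuous subadditive $\nu$ with $\nu(1)=0$ and $\{\nu\le1\}\subset O$, as given by the Birkhoff--Kakutani construction. Take $U$ compact in the first case and $U=G$ in the second. In the third case, let $U\subset O$ be an open subgroup, with $\nu=0$ on $U$ and $\nu=\infty$ elsewhere.

In the last case, choose $q_0$ with $\{q_0\le1\}\subset O$. Let $\nu=q$ on the chart and $\nu=\infty$ elsewhere, so that (a) holds. The derivative of $(g,v)\mapsto gvg^{-1}$ with respect to $v$ in a direction $\xi$ is jointly continuous and linear in $\xi$. For $g,v$ near the identity, its $q$-seminorm is therefore at most $q_1(\xi)$ for some continuous seminorm $q_1$. Integration along a segment gives $q(gvg^{-1})\le q_1(v)$, and (b) follows.
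\end{proof}

\section{The case of groups acting on the circle}\label{s:circle}

Let $\mathbb T=\R/\Z$, and let $\Gamma=\Homeo_+\mathbb T$ with the uniform topology. This group is connected and simple \cite{Gh}. For $\e=1/n$ put $A_1=\e\Z/\Z$ and $A_2=\e/2+A_1$.

We use the following \emph{compression}. If finitely many elements $f\in\Gamma$ are the identity near $A_i$, there is $v\in\Gamma$, fixing $A_i$ pointwise and commuting with the rotation by $\e$, such that all $v^{-1}fv$ are as close to $1$ as we please. It suffices that $v^{-1}$ shrink the part of the supports lying in each component of $\mathbb T\setminus A_i$ into a very short arc.

As an illustration, \emph{the cascade topology of $\Gamma$ is indiscrete}. Given $\bU$, take $\e$ so small that $U_1$ contains every element that fixes $A_1$ or $A_2$ pointwise. Any $g\in\Gamma$ is a product $f_1\cdots f_k$ of elements each of which is the identity near $A_1$ or near $A_2$, because such products fill a neighborhood of $1$. Let $u_0$ and $u_1$ compress the factors of the first and second kind, respectively, into $U_{k+1}$. Use the compressed factors as labels $u_t$ at distinct words of length $k+1$ beginning with the appropriate letter, and let all remaining labels be $1$. The corresponding $c_t$ are $f_1,\dots,f_k$. Thus $W(\bU)=\Gamma$, and the Main Theorem recovers Uspenskij's example on the circle.

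Megrelishvili \cite{Me2} asked whether a compact $G$-space that embeds equivariantly in a $G$-group must embed equivariantly in a locally convex $G$-module. The answer is negative.

Let $G$ be the group of all $g\in\Gamma$ such that $g$ and $g^{-1}$ are absolutely continuous (compare \cite{So}). It acts isometrically on $L^1(\mathbb T)$ by $g^{-1}\cdot f=(f\circ g)g'$. This embeds $G$ in the product of $\Gamma$ and the linear isometry group of $L^1(\mathbb T)$ with the strong topology. The image is closed, since along a convergent sequence both $g'$ and $(g^{-1})'$ converge in $L^1$. So $G$ is a Polish group, in which $g\to1$ means that $g\to1$ uniformly and $\|g'-1\|_1\to0$. It contains the rotations, so $\mathbb T=G/H$ for the stabilizer $H$ of $0$.

\begin{theorem}\label{t:ac}
The $G$-space $\mathbb T$ embeds equivariantly in a $G$-module, so $H\to G$ is not an epimorphism. Yet every continuous equivariant map from $\mathbb T$ to a locally convex $G$-module is constant.
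\end{theorem}

\begin{proof}
Consider the measurable functions $f\colon\R\to\R$ such that $f(s+1)-f(s)$ is almost everywhere constant. Identify functions that agree almost everywhere, and use the topology of convergence in measure on bounded intervals. Let $V$ be the quotient by the closed subspace of constants. Put $g\cdot f=f\circ\tilde g^{-1}$, where $\tilde g$ is a lift of $g$ to $\R$. The choice of lift does not matter in $V$.

Each $g$ acts continuously, by absolute continuity. For measurable $A\subset[-N,N]$, $N\in\N$, we have $|\tilde gA|\le|A|+2N\|g'-1\|_1$. So the action is continuous at $(1,0)$. The orbit maps of continuous functions are continuous at $1$, and by density the same follows for all vectors. Thus $V$ is a $G$-module. The map sending $x\in\mathbb T$ to the class of $s\mapsto\lfloor s-x\rfloor$ is continuous, injective and equivariant.

Now let $j$ be a continuous equivariant map to a locally convex $G$-module, and let $q$ be a continuous seminorm. There are a continuous seminorm $q_1$ and a neighborhood $U$ of $1$ with $q(uv)\le q_1(v)$ for all $v$ and all $u\in U$. For some $\e>0$, the set $U$ contains all piecewise linear homeomorphisms supported in an arc of length $\e$, since they satisfy $\|u'-1\|_1\le2\e$. Let $x\ne y$ be interior points of such an arc. There are $y_k\to x$ and $u_k\in U$ with $u_kx=x$ and $u_ky_k=y$. Then
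\[
q(j(x)-j(y))\le q_1(j(x)-j(y_k))\to0.
\]
By the triangle inequality, $q(j(x)-j(y))=0$ for all $x,y\in\mathbb T$. Since $q$ is arbitrary, $j$ is constant.
\end{proof}

The next example shows that without local compactness, conditions (2), (3) and (4) do not imply (1). Recall from Section~\ref{s:details} that (1)$\Rightarrow$(3)$\Rightarrow$(2)$\Leftrightarrow$(4) always.

\begin{theorem}\label{t:diag}
Let $\Delta$ be the diagonal of $\Gamma\times\Gamma$. Then $\Dom(\Delta)=\Delta$, but every $\Delta$-fixed vector in a $(\Gamma\times\Gamma)$-module is fixed by $\Gamma\times\Gamma$.
\end{theorem}

\begin{proof}
The subgroup $\Delta$ is the equalizer of the two projections, which proves the first claim.

Let $a$ be a $\Delta$-fixed vector. We let $\Gamma$ and its group ring act through the first factor, so that $(v,v)\gamma a=v\gamma v^{-1}a$. Let $O$ be a neighborhood of $0$. Choose neighborhoods $U\subset\Gamma$ and $O'$ such that any sum of eight elements of $(U\times U)O'$ lies in $O$. Take $\e=1/n$, with $n$ even and so large that $U$ contains all elements moving no point by more than $3\e$.

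Let $\rho$ be the rotation by $\e/4$. Choose $f_2\in\Gamma$ that commutes with $\rho^4$, is the identity near $A_2$, and agrees with $\rho$ near $-\e/4$. Then $f_1=\rho f_2^{-1}$ is the identity near $A_1$. Put $S=\sum_{m=0}^{n/2-1}\rho^{4m}$. The half-turn $R=\rho^{2n}$ satisfies
\begin{equation}\label{e:ring}
R-1=\sum_{r=0}^3\rho^r\bigl(f_1(f_2-1)+(f_1-1)\bigr)S.
\end{equation}
By compression there are $v_i\in\Gamma$, fixing $A_i$ pointwise and commuting with $\rho^4$, such that
\[
y_i=(v_i^{-1}f_iv_i-1)Sa\in O'\qquad(i=1,2).
\]
We have $(v_i,v_i)y_i=(f_i-1)Sa$. So \eqref{e:ring} gives
\[
Ra-a=\sum_{r=0}^3\bigl((\rho^rf_1v_2,v_2)y_2+(\rho^rv_1,v_1)y_1\bigr)\in O.
\]
Since $O$ is arbitrary, $Ra=a$. The subgroup $\{\gamma\in\Gamma:\gamma a=a\}$ is normal and nontrivial, so it equals $\Gamma$. Finally, $\Gamma\times\{1\}$ and $\Delta$ generate $\Gamma\times\Gamma$.
\end{proof}

\section{The case of Polish groups}\label{s:polish}

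Our criteria quantify over infinite families of neighborhoods. For Polish groups one might hope for a condition quantifying only over a countable base and countable dense sets, as topological transitivity and weak mixing do. Such a condition would be Borel, and the next theorem rules it out. We use \cite{Ke} for descriptive set theory.

\begin{theorem}\label{t:pi11}
For every Polish group $G$, the set of sequences in $G^\N$ that generate a subgroup with dominion $G$ is coanalytic. There is a Polish group for which it is complete coanalytic, and hence not Borel.
\end{theorem}

The idea is to make dominions compute weak$^*$ closures of subspaces of $\ell^1$. The transfinite nature of these closures goes back to Mazurkiewicz and Banach \cite{Ba}; for its use in descriptive set theory see \cite{KL}.

Let $I$ be a countably infinite set. We regard $\ell^1=\ell^1(I)$ as a space of columns and its predual $c_0=c_0(I)$ as a space of rows. Let $\mathcal A$ be the Banach algebra of real $I\times I$ matrices with absolutely summable entries. Let $L$ be the group of invertible elements of the form $1+b$, $b\in\mathcal A$. The compact group $K=\{\pm1\}^I$ of diagonal matrices acts continuously on $L$ by conjugation.

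Let $G=LK$, a group of matrices, with the quotient topology from $L\rtimes K$. The kernel of $L\rtimes K\to G$ is closed because matrix entries are continuous, so $G$ is Polish. The space $c_0$ is a $G$-module under $\varphi\mapsto\varphi g^{-1}$. The subgroup $G_{\rm fin}$ of invertible matrices that differ from $1$ in finitely many entries is dense in $L$ and contains a dense subgroup of $K$. Hence it is dense in $G$.

For $h\in\ell^1$ and $i\in I$, let $\tau_i(h)$ be the identity matrix with $h$ added to its $i$th column. It lies in $L$ when $h(i)\ne-1$. For a linear subspace $E\subset\ell^1$, let $H_E$ be generated by all $\tau_i(h)$ with $i\in I$, $h\in E$ and $h(i)\ne-1$.

\begin{proposition}\label{p:weak}
We have $\Dom(H_E)=G$ if and only if $E$ is weak$^*$ dense in $\ell^1$.
\end{proposition}

\begin{proof}
If $E$ is not weak$^*$ dense, some nonzero $\varphi\in c_0$ annihilates it. Then $\varphi$ is fixed by $H_E$ but not by $-1\in G$.

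Suppose $E$ is weak$^*$ dense. Let $a$ be an $H_E$-fixed element of a $G$-group $F$, and let $D$ be its stabilizer. Fix $i$ and put $Z=\{h\in\ell^1:h(i)=0\}$. The restriction $\tau$ of $\tau_i$ to $Z$ is a continuous homomorphism, so $E'=\{h\in Z:\tau(\R h)\subset D\}$ is a linear subspace. Choose $b\in E$ with $b(i)=1$. Projecting along $b$, we see that $E\cap Z$ is weak$^*$ dense in $Z$. Hence so is $E'$.

We claim that $E'$ is weak$^*$ sequentially closed. Let $h_n\in E'$ converge weak$^*$ to $h$; the sequence is norm bounded. Choose finite sets $I_n\ni i$ exhausting $I$ so slowly that $\|(h_n-h)|_{I_n}\|\to0$. Let $k_n\in K$ equal $1$ on $I_n$ and $-1$ elsewhere. Then $k_n\to1$, and $h_n+k_nh_n\to2h$ in norm.

Let $O$ be a closed neighborhood of $1$ in $F$, and choose neighborhoods $U,O'$ with $U(O')\subset O$. Fix $N$ so large that $v_n=\tau(h_n/N)\in U$ for all $n$. Put $j(x)=\tau(x)(a)$ for $x\in Z$. Since $v_n(a)=a$ and $k_nv_n=\tau(k_nh_n/N)k_n$, we have $v_n(j(x))=j(x)$ and
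\[
v_n\tau(x)k_n(a)=\tau\Bigl(x+\frac{h_n+k_nh_n}{N}\Bigr)k_n(a)\longrightarrow j(x+2h/N).
\]
With $x_m=2mh/N$, consider
\[
P_n=\prod_{m=0}^{N-1}j(x_m)^{-1}\cdot\bigl(\tau(x_m)k_n\bigr)(a).
\]
Then $P_n\to1$, while $v_n(P_n)$ tends to $\prod_mj(x_m)^{-1}j(x_{m+1})=a^{-1}j(2h)$. So $a^{-1}j(2h)\in O$. As $O$ is arbitrary, $\tau(2h)\in D$. The same argument applies to scalar multiples of the sequence, so $h\in E'$.

A weak$^*$ sequentially closed subspace of the dual of a separable Banach space is weak$^*$ closed \cite[Ch.~VIII]{Ba}. Hence $E'=Z$. Let $e_i$ be the $i$th unit vector. For $s\ne-1$ we also obtain
\[
\tau_i(se_i)=\tau_i\Bigl(\frac{s(e_i-b)}{1+s}\Bigr)\tau_i(sb)\in D.
\]
Since $i$ is arbitrary, $D$ contains all elementary transvections and dilations. So it contains $G_{\rm fin}$, and being closed it equals $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pi11}]
First let $G$ be any Polish group. The images of two morphisms defined on $G$ generate a separable group. By Guran's theorem \cite[Section~3.4]{AT}, this group embeds in a product of second countable groups, and each of these embeds in a fixed universal Polish group $\Omega$ \cite{U1}. So a sequence fails to generate an epimorphic subgroup if and only if two distinct morphisms $G\to\Omega$ agree on all its terms.

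Let $\Lambda$ be a countable dense subgroup of $G$. Restriction identifies the morphisms $G\to\Omega$ with the homomorphisms $\Lambda\to\Omega$ that are continuous at $1$. These form a Borel subset of $\Omega^\Lambda$. Evaluation is jointly Borel, as one sees by approximating points of $G$ by points of $\Lambda$. The condition above is therefore analytic, which proves the first assertion.

Now take the group $G=LK$ with $I=S\sqcup(S\times\N)$, where $S=\N^{<\N}$. For a tree $\Theta\subset S$, let $E_\Theta$ be spanned by the vectors
\begin{equation}\label{e:tree}
\mathbf 1_{S\setminus\Theta}(s)\,e_s,\qquad
e_{(s,m)}-e_s+2\sum_{n\le m}e_{s^\frown n}\qquad(s\in S,\ m\in\N).
\end{equation}
A row $\varphi\in c_0$ annihilates $E_\Theta$ exactly when it vanishes on $S\setminus\Theta$ and
\[
\varphi(s,m)=\varphi(s)-2\sum_{n\le m}\varphi(s^\frown n)\qquad\text{for all }s,m.
\]
If such a $\varphi$ is nonzero, it is nonzero at some $s\in S$. Whenever $\varphi(s)\ne0$, some $\varphi(s^\frown n)$ is nonzero, because $\varphi(s,m)\to0$ as $m\to\infty$. So $\Theta$ has an infinite branch.

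Conversely, let $\beta$ be an infinite branch. Put $\varphi(\beta|k)=2^{-k}$, put $\varphi(\beta|k,m)=2^{-k}$ for $m<\beta(k)$, and let $\varphi$ vanish elsewhere. This is a nonzero element of $c_0$ annihilating $E_\Theta$. By Proposition~\ref{p:weak}, $H_{E_\Theta}$ is epimorphic if and only if $\Theta$ is well-founded.

Finally, enumerate the pairs $(i,h)$, where $i\in I$ and $h$ is a formal rational linear combination of the vectors \eqref{e:tree}. Assign to $\Theta$ the sequence of matrices $\tau_i(h)$, replacing the non-invertible ones by $1$. It generates a dense subgroup of $H_{E_\Theta}$, which has the same dominion. Each term depends on finitely many coordinates of $\Theta$. This is a continuous reduction from the complete coanalytic set of well-founded trees.
\end{proof}

\section{Open questions}

The table records which kinds of test recognize epimorphic inclusions $H\to G$. The last column concerns Polish groups.

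\begin{center}
\begin{tabular}{|l||c|c|c|c|c|}
\hline
 & admissible & cascade & all & locally convex & a Borel\\
$G/H$ & words & density & modules & modules & condition\\
\hline\hline
locally compact & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\times$ & ?\\
\hline
arbitrary & $\checkmark$ & $\times$ & $\times$ & $\times$ & $\times$\\
\hline
\end{tabular}
\end{center}

We do not know whether the phenomenon of Theorem~\ref{t:pi11} can occur with compact coset spaces. Nor do we know an intrinsic description of the pairs $(G,H)$ for which $\Dom(H)=H^*$. Finally, all our results concern the category $\TG$. It would be interesting to have a counterpart of the Main Theorem for the category of locally convex Lie groups studied in \cite{PU}, where point stabilizers in $\Diff M$ become epimorphic.

\end{document}
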